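\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper, total={16cm, 25cm}]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{col}[thm]{Corollary}

\newcommand{\s}{\!\cdot\!}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\vt}{\vartheta}
\newcommand{\D}{\partial}
\newcommand{\DT}{\partial^{\mathrm T}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ar}{A^{\mathrm{ret}}}
\newcommand{\Ff}{F^{\mathrm{free}}}
\newcommand{\ov}{\overline}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\dv}{div}

\title{Asymptotic charged fields of classical electrodynamics\\
for solutions of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

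\begin{document}
\maketitle

\begin{abstract}
\noindent
Every global smooth solution of the Maxwell--Dirac equations with finite charge
and finite initial field energy is shown to have a free outgoing Dirac field.
This field is the weak limit of the interacting field on hyperboloids in the
radial gauge, with no Dollard correction. No smallness, symmetry or decay in
time is assumed. The solution splits orthogonally into a part which scatters in
norm and a remainder which tends weakly to zero. An outgoing field also exists
for every smooth finite energy solution of the massive Maxwell--Klein--Gordon
equations. We obtain a power rate of convergence for slightly localized
electromagnetic data, and the transformation law of the asymptotic fields under
translations.
\end{abstract}

\section{Introduction}

In the Lorenz gauge a massive charged field does not become free at large
times, since the Coulomb potential of the outgoing charges makes its phase drift
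logarithmically. Herdegen \cite{her95} proposed to treat this drift as a gauge
effect. If $x\s A$ vanishes asymptotically inside the lightcone, and the matter
field is evaluated on the hyperboloids $x^2=\la^2$, then a free field should
emerge for $\la\to\infty$ without any modification of the free dynamics. His
formulae for the total energy-momentum and angular momentum rest on this field.
He constructed the wave operator for external potentials obeying pointwise decay
bounds, and assumed that the interacting theory behaves in the same way.
Completeness was proved later \cite{her21}, again for external fields with
prescribed asymptotic behaviour.

For the Cauchy problem of the coupled massive equations, all constructions of
asymptotic fields known to us need a small, localized matter field. For the
Maxwell--Dirac system they are due to Flato, Simon and Taflin \cite{fst} and to
Herr, Ifrim and Spitz \cite{his}. In scalar electrodynamics, decay was proved by
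Psarelli \cite{psa}, who used the radial gauge, and by Klainerman, Wang and Yang
\cite{kwy}. Fang, Wang and Yang \cite{fwy} admit a large Maxwell field with a
small scalar field, and Chen \cite{chen} found the precise asymptotics of small
solutions. Large data have been treated for the massless scalar field \cite{yy},
where conformal invariance is available. In all these works the asymptotics are
deduced from decay estimates. For general solutions of the Maxwell--Dirac system
such estimates are false, as there are solitary waves \cite{egs}. Moreover, the
energy of that system is indefinite and gives no bound on the fields.

We show that the asymptotic field exists whether or not the solution decays.
In Section~\ref{sdir} we construct the Dirac wave operator, in the gauge
$x\s A=0$, for every Maxwell field of finite initial energy whose source is a
causal current of finite charge. The motion of the source is arbitrary. It
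follows that every global smooth solution of the Maxwell--Dirac system with
finite charge and finite initial field energy has an outgoing free field
(Theorem~\ref{tdir} and Corollary~\ref{cdir}). In Section~\ref{ssca} we obtain
the outgoing field for all smooth finite energy solutions of massive scalar
electrodynamics (Theorem~\ref{tsca}). There global existence is known for data
of any size \cite{em}. Sections~\ref{srate} and \ref{scov} treat the rate of
convergence and covariance.

The limit of the full field is a weak one, as in the LSZ asymptotic condition.
For the Maxwell--Dirac system nothing stronger is true in general. In the scalar
theory we expect convergence in norm for localized data, but we do not prove it.
Nor do we derive the angular momentum formula of \cite{her95} for large
solutions.

The proofs use Cook's method with test fields which are spread over the
hyperboloid. Such a field hardly feels the potential close to the charges,
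however these are concentrated, while the rest of the potential is controlled by
the flux of charge through lightcones. The extraction of a free component from
an arbitrary solution is known for short-range Schr\"odinger equations, see
\cite{nak01,tao,ls}. Testing against approximate solutions is used for small
data in \cite{it,his}. We also borrow the form of Volkov's plane wave solutions
\cite{vol}, the use of lightcone fluxes \cite{em}, and a multiplier of Nakanishi
\cite{nak99}.

The signature is $(+,-,-,-)$, $t=x^0$, and $m>0$. The coupling constant is
absorbed into the fields, and $D_a=\D_a+iA_a$. Solutions are smooth on $t\geq0$;
incoming fields are obtained by time reflection. Inside the future lightcone we
write $x=\la z$, with $z$ on the unit hyperboloid $H$, so that
$d^4x=\la^3d\la\,d\mu(z)$. The operators $\nabla$, $\dv$, $\Delta$ refer to the
positive hyperbolic metric of $H$. On functions of $z$ we put $\DT_a=\la\D_a$,
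so $\DT_az^b=\delta_a^b-z_az^b$. The letter $K$ denotes an arbitrary closed ball
in $H$, $K'$ is a larger concentric ball, $\|\cdot\|_p$ is the norm of $L^p(K)$
at fixed $\la$, and
\[
 \Gamma_R=\{\la z:\ R\leq\la\leq2R,\ z\in K\}\,.
\]
Absolute values of tensors and spinors are Euclidean norms in a fixed frame.
Constants in $\ls$ and $\approx$ depend only on $m$, on $K$, on the quantities in
(\ref{ass}) below, on finitely many derivatives of $F$ on a compact set and, in
the scalar theory, on the total energy. Finally, $\zeta$ is a fixed smooth
nondecreasing function equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$.

\section{Electromagnetic field inside the lightcone}
\label{selm}

Let $F=dA$ solve $\D_aF^{ab}=J^b$ for $t\geq0$, and suppose that
\begin{equation}\label{ass}
 Q=\sup_{t\geq0}\int|J(t,\vec x)|\,d^3x<\infty\,,\qquad
 \int(1+|\vec x|)^\nu|F(0,\vec x)|^2\,d^3x<\infty
\end{equation}
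for some $0\leq\nu\leq1/20$. Outside Section~\ref{srate} the value $\nu=0$ is
sufficient. Long-range tails $F=O(|\vec x|^{-2})$, of electric or magnetic type,
are admitted for all these $\nu$.

The radial gauge is reached by
\[
 A\to A-\D\Theta[A]\,,\qquad \psi\to e^{i\Theta[A]}\psi\,,\qquad
 \Theta[A](x)=\int_0^1x\s A(\si x)\,d\si\,.
\]
The resulting \emph{radial potential} satisfies $x\s A=0$ and depends only on
$F$, linearly. The matter field is fixed up to a constant phase. Let
$\alpha(\la)$ be the one-form on $H$ obtained by pulling back the radial
potential under $z\mapsto\la z$. Then $F=d\la\wedge\D_\la\alpha+d\alpha$, where
$d\alpha$ is taken on $H$. For $z\in K$ we have
\begin{equation}\label{geo}
 |A|\approx\la^{-1}|\alpha|\,,\qquad
 |\D_\la\alpha|+\la^{-1}|d\alpha|\approx\la|F|\,,\qquad
 \D_\la\dv\alpha=\la^2\,z\s J\,,
\end{equation}
the last relation being the Gauss law. Consequently, the bound
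\begin{equation}\label{mor}
 \int_{\la\geq1,\ z\in K}\la^{\nu-1}|F|^2\,d^4x\ls1
\end{equation}
implies
\begin{equation}\label{hardy}
 \int_1^\infty\la^\nu\Big(\|\D_\la\alpha\|_2^2
 +\frac{\|d\alpha\|_2^2+\|\alpha\|_2^2}{\la^2}\Big)d\la\ls1\,,\qquad
 \|\alpha\|_2\ls\la^{1/2}\,.
\end{equation}
The two statements on $\|\alpha\|_2$ follow from the Hardy and Schwarz
inequalities applied to $\alpha(\la)-\alpha(1)$. We shall also use the interior
elliptic estimate for one-forms,
\begin{equation}\label{ell}
 \|\beta\|_6\ls\|\beta\|_{H^1(K)}\ls\|d\beta\|_{L^2(K')}
 +\|\dv\beta\|_{L^2(K')}+\|\beta\|_{L^1(K')}\,.
\end{equation}

Extend $J$ to $t<0$ as the static current $(J^0(0,\vec x),\vec0)$. The extension
is conserved. Put
\begin{equation}\label{ret}
 \Ar(x)=\frac1{4\pi}\int J(x-rl)\,r\,dr\,d\w\,,\qquad l=(1,\w)\,,\quad\w\in S^2\,.
\end{equation}
For $t\geq0$ this is the smooth Lorenz-gauge solution of $\Box\Ar=J$ with
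electrostatic Cauchy data. Hence $\Ff=F-d\Ar$ is a free field. Its data are the
magnetic field and the divergence-free part of the electric field of $F(0)$.
They satisfy the second condition in (\ref{ass}), because the Riesz transforms
are bounded on $L^2$ with the Muckenhoupt weight $(1+|\vec x|)^\nu$.

\begin{lem}\label{lfree}
Let $a$ be the radial potential of $\Ff$ and $\alpha^{\mathrm f}$ the
corresponding one-form. Then $\alpha^{\mathrm f}$ satisfies (\ref{hardy}),
$\|a\|_2\ls\la^{-1/2}$, and
\[
 \tau(\la)\equiv\int_\la^\infty\big(\|\D a\|_2+\|a\|_4^2\big)\,d\la'\ls\la^{-\nu}
 \qquad(\la\geq1)\,.
\]
In particular $\tau(\la)\to0$, also for $\nu=0$.
\end{lem}

\begin{proof}
The vector $\mathbf E+i\mathbf B$ of a free field is propagated by the operator
$\cos(t|\nabla|)-i|\nabla|^{-1}\sin(t|\nabla|)\,\mathrm{curl}$ on
$L^2(\mathbb R^3)$. This operator is bounded uniformly in $t$, and its kernel is
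supported on $|\vec x-\vec y|=t$. For $v<1$ it follows that
\[
 \int_{|\vec x|\leq vt}|\Ff(t,\vec x)|^2d^3x
 \ls\int_{(1-v)t\leq|\vec y|\leq(1+v)t}|\Ff(0,\vec y)|^2d^3y\,.
\]
Integration against $t^{\nu-1}dt$ gives (\ref{mor}), and so (\ref{hardy}), for
every $K$. By (\ref{geo}), $\dv\alpha^{\mathrm f}$ does not depend on $\la$.
Hence (\ref{ell}) yields
$\int_1^\infty\la^{\nu-2}\|\alpha^{\mathrm f}\|^2_{H^1(K)}d\la\ls1$. Now use
\[
 \|a\|_4^2\ls\la^{-2}\|\alpha^{\mathrm f}\|_{H^1(K)}^2\,,\qquad
 \|\D a\|_2\ls\la^{-1}\big(\|\D_\la\alpha^{\mathrm f}\|_2
 +\la^{-1}\|\alpha^{\mathrm f}\|_{H^1(K)}\big)\,.
\]
By the Schwarz inequality the second quantity contributes $O(\la^{-1/2})$ to
$\tau$.
\end{proof}

We next write the retarded potential in a form adapted to the radial gauge. For
$z\in H$ and any point $y$ put
\[
 \rho=\sqrt{(z\s y)^2-y^2}\,,\qquad\si=z\s y+\rho\,.
\]
The line $\mathbb Rz$ meets the future lightcone of $y$ at the point $\si z$.
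For $\rho>0$ we define $r$, $l=(1,\w)$ and $k$, as functions of $(z,y)$, by
\[
 \si z-y=rl=\rho k\,.
\]
Thus $k^2=0$, $k\s z=1$ and $\rho=r\,z\s l\approx r$. For fixed $z$,
\begin{equation}\label{jac}
 d^4y=(z\s l)\,r^2\,d\si\,dr\,d\w\,.
\end{equation}
Differentiating $(\si z-y)^2=0$ at fixed $y$ we find
\begin{equation}\label{dsi}
 \DT\si=\si(z-k)\,,\qquad \D(\la-\si)=k+\frac{\la-\si}{\la}\,(z-k)\,.
\end{equation}

Let $\chi(z,y)$ be a cutoff, smooth in $z$, which vanishes for $\si\leq1$ and
for small $r$. Put
\[
 b(z,y)=\frac{\chi J(y)}{4\pi\rho}\,,\qquad
 B=\int\delta(\la-\si)\,b\,d^4y\,,\qquad
 \Theta_B=\int\theta(\la-\si)\,z\s b\,d^4y\,.
\]
By (\ref{jac}), $B$ is the integral (\ref{ret}) with the factor $\chi$ inserted,
and $\Theta_B=\Theta[B]$. From (\ref{dsi}) we get, in the sense of
distributions,
\begin{equation}\label{WC}
 B-\D\Theta_B=W-C\,,
\end{equation}
where
\[
 W=\int\delta(\la-\si)\,b^\perp d^4y\,,\quad b^\perp=b-(z\s b)k\,,\qquad
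 C=\frac1\la\int\theta(\la-\si)\,\DT(z\s b)\,d^4y\,.
\]
Both $b^\perp$ and $C$ are orthogonal to $z$. The following consequence is
needed only in Sections~\ref{srate} and \ref{scov}.

\begin{lem}\label{lret}
The radial potential $A^{\mathrm r}=\Ar-\D\Theta[\Ar]$ satisfies
\[
 \int_R^{2R}\|A^{\mathrm r}\|_1\,d\la\ls\ln R\qquad(R\geq2)\,.
\]
\end{lem}

\begin{proof}
We claim that for $R\geq1$
\begin{equation}\label{block}
 \int_{\Gamma_R}d^4x\int(r+R)\,|J(x-rl)|\,dr\,d\w\ls R^3\,.
\end{equation}
Choose $c_0$ so that $t<c_0R$ on $\Gamma_R$. For $r\leq c_0R$ we integrate first
over $x$, which gives $\int_{\Gamma_R}|J(x-rl)|\,d^4x\ls RQ$. For $r>c_0R$ the
current is static, so the inner integral is $\ls Q/R$, while $\Gamma_R$ has
volume $\approx R^4$. This proves the claim.

Take $\chi=\zeta(\si)\zeta(r/r_0)$. By (\ref{dsi}), $|\DT(\si z-y)|\ls\si$.
Hence, uniformly in $r_0$,
\[
 |b^\perp|\ls\frac{|J|}{r}\,,\qquad|\DT(z\s b)|\ls\frac{r+\si}{r^2}\,|J|\,.
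\]
Now (\ref{jac}) and (\ref{block}) give $\int_R^{2R}\|W\|_1d\la\ls1$. Summing over
dyadic intervals of $\si$, they also give $\|C\|_1\ls\la^{-1}\ln\la$ for
$\la\geq2$. For $r_0\to0$, $B$ tends locally uniformly to $\zeta(\la)\Ar$.
Therefore $B-\D\Theta_B$ converges as a distribution, and the $L^1$ bound passes
to the limit. For $\la\geq2$ the limit differs from $A^{\mathrm r}$ by the
gradient of a smooth function of $z$, which is $O(\la^{-1})$.
\end{proof}

\section{Asymptotic Dirac field}
\label{sdir}

In this section we assume, in addition to (\ref{ass}), that $J$ is causal:
$J^0\geq|\vec J|$. We first consider the linear equation
\begin{equation}\label{dirac}
 (i\g\s\D-\g\s A-m)\psi=0
\end{equation}
in the given field, with no relation between $\psi$ and $J$. The current
$j^a=\ov\psi\g^a\psi$ is conserved and causal too. We write $\|\psi\|$ for the
norm of $\psi(0)$ in $L^2(\mathbb R^3)$.

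By the divergence theorem, the flux of a conserved causal current through an
achronal hypersurface in $t\geq0$ is at most its charge at $t=0$. In particular,
for $x^0,y^0\geq0$,
\begin{equation}\label{flux}
 \int l\s J(x-rl)\,r^2dr\,d\w\leq Q\,,\qquad
 \int l\s j(y+rl)\,r^2dr\,d\w\leq\|\psi\|^2\,.
\end{equation}
In the first integral the part $r\leq x^0$ equals the initial charge in the ball
of radius $x^0$ around $\vec x$, and the static part equals the charge outside
this ball.

We split the retarded potential as $\Ar=B+N$ by choosing
\begin{equation}\label{chi}
 \chi=\zeta(\si)\,\zeta\Big(\frac r{\e\si}\Big)\,
 \zeta\Big(\frac{1-\w\s\vec v(y)}{\e}\Big)\,,\qquad \e=\si^{-1/9}\,.
\end{equation}
Here $\vec v=\vec J/J^0$, with $\vec v=0$ where $J=0$, and $\w\s\vec v$ is the
Euclidean product. Thus $N$ collects the field of nearby charges and the forward
beams of very fast charges. Together with $W$ and $C$ we need the matrix function
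\[
 Y=\int\delta(\la-\si)\,\g\s k\;\g\s b^\perp\,d^4y\,.
\]
The source may radiate at arbitrarily high frequencies, so we have no bound on
the gradients of $W$ and $Y$. The combination $\g\s\D\,Y$, however, can be
bounded.

\begin{lem}\label{lreg}
For $z\in K$ and $\la\geq1$, with derivatives in the sense of distributions,
\[
 |W|+|Y|+|C|\ls\la^{-5/9}\,,\qquad|\g\s\D\,Y|+|\D C|\ls\la^{-4/3}\,.
\]
\end{lem}

\begin{proof}
On the support of $\chi$ we have $r\geq\e\si$ and $J^0\leq\e^{-1}l\s J$. There,
by (\ref{dsi}), the first and second $z$-derivatives of $\si z-y$ are $O(\si)$
and $O(\si/\e)$. So for $n=1,2$ the $n$-th derivatives of $k$, $\w$, $\ln r$,
$\ln\rho$ and $\ln\si$ are $O(\e^{-n})$, and those of $\chi$ are $O(\e^{-2n})$.
No derivative falls on $J$ or $\vec v$, as $y$ is fixed. Hence
\[
 |(\DT)^nb|\ls\e^{-2n-2}\si^{-1}\,l\s J(y)\,,\qquad n=0,1,2\,,
\]
and the same holds for $z\s b$, $b^\perp$ and $\g\s k\,\g\s b^\perp$. By
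(\ref{jac}) and (\ref{flux}), for $p>0$,
\begin{align*}
 \int\delta(\la-\si)\,\e^{-p}\si^{-1}\,l\s J\,d^4y&\ls\la^{p/9-1}\,,&
 \int_{1\leq\si\leq\la}\e^{-p}\si^{-1}\,l\s J\,d^4y&\ls\la^{p/9}\,.
\end{align*}
The cases $p=2$ and $p=4$ give the first claim. Next,
\[
 \D_aC_b=-\frac{z_aC_b}{\la}+\frac1\la\int\delta(\la-\si)\,k_a\DT_b(z\s b)\,d^4y
 +\frac1{\la^2}\int\theta(\la-\si)\,\DT_a\DT_b(z\s b)\,d^4y\,,
\]
which is $O(\la^{6/9-2})$. In $\g\s\D\,Y$ we use (\ref{dsi}) together with
$(\g\s k)^2=0$ and $u\delta'(u)=-\delta(u)$. This gives
\[
 \g\s\D\,Y=\frac1\la\int\delta(\la-\si)\,(\g\s\DT-\g\s z)
 \big(\g\s k\;\g\s b^\perp\big)\,d^4y=O(\la^{4/9-2})\,.\qedhere
\]
\end{proof}

\begin{lem}\label{lsing}
Let $\psi$ be a smooth solution of (\ref{dirac}) with finite charge, and $\Phi$
any bounded spinor function on $\Gamma_R$. For $R\geq2^{10}$,
\[
 \int_{\Gamma_R}|N|\,d^4x\ls R^{3-1/9}\,,\qquad
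 \int_{\Gamma_R}|\ov\Phi\,\g\s N\,\psi|\,d^4x
 \ls R^{3/2-1/18}\,\|\psi\|\,\sup_{\Gamma_R}|\Phi|\,.
\]
\end{lem}

\begin{proof}
The field $N$ is given by (\ref{ret}) with the factor $1-\chi$. Put
$\e=R^{-1/9}<1/2$ and $y=x-rl$. Let $\mathcal N$ be the set of $(x,r,\w)$ with
$x\in\Gamma_R$ and $\chi\neq1$. On $\mathcal N$ either $r\leq2\e\la$ or
$\w\s\vec v(y)\geq1-2\e$. In both cases $y^0\geq0$; in the second this is because
$\vec v$ vanishes for $y^0<0$. So $y^0$ and $r$ are $O(R)$. The second condition
confines $\w$ to a cap of area $O(\e)$. For fixed $y$ the admitted $(r,\w)$
therefore form a set of $dr\,d\w$-measure $O(\e R)$, and
\[
 I_0\equiv\int_{\mathcal N}J^0(y)\,d^4x\,dr\,d\w\ls\e R^2\,.
\]
Since $\int_{\Gamma_R}|N|\,d^4x\ls RI_0$, the first claim follows.

The hermitian form $\ov\Phi\,\g\s J\,\psi$ is nonnegative for causal $J$. Thus
\[
 |\ov\Phi(x)\,\g\s J(y)\,\psi(x)|^2\leq2\,|\Phi(x)|^2\,J^0(y)\;J(y)\s j(x)\,.
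\]
For two future causal vectors we also have
\[
 J\s j\leq2\,(J^0\;l\s j+j^0\;l\s J)\,.
\]
Indeed, by bilinearity it suffices to take $J=(1,\w_1)$ and $j=(1,\w_2)$ null,
when this reads $|\w_1-\w_2|^2\leq2|\w_1-\w|^2+2|\w_2-\w|^2$. We integrate the
first term on the right at fixed $y$ and the second at fixed $x$. Then
(\ref{flux}) gives
\[
 I_1\equiv\int_{\mathcal N}J(y)\s j(x)\,r^2\,d^4x\,dr\,d\w\ls R\,\|\psi\|^2\,.
\]
By the Schwarz inequality the second integral of the lemma is
$\ls(I_0I_1)^{1/2}\sup|\Phi|$.
\end{proof}

As in \cite{her95}, let $\Hc$ be the Hilbert space of spinor functions on $H$
with the product $(g,f)=\int\ov g\,\g\s z\,f\,d\mu$. Multiplication by $\g\s z$
is a self-adjoint involution of $\Hc$. For a solution $\psi^{\mathrm{rad}}$ of
(\ref{dirac}) in the radial gauge we define the \emph{profile}
\begin{equation}\label{prof}
 f_\la(z)=\la^{3/2}e^{im\la\,\g\cdot z}\,\psi^{\mathrm{rad}}(\la z)\,.
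\end{equation}
Its squared norm is the flux of $j$ through the hyperboloid. So
$T_\la:\psi^{\mathrm{rad}}(0)\mapsto f_\la$ extends to a contraction
$L^2(\mathbb R^3)\to\Hc$.

The adjoint $T_\la^*$ is an isometry. To see this, take $g\in C_0^\infty(H)$ and
a Cauchy surface which agrees with the hyperboloid over the support of $g$.
Prescribe on it the data with profile $g$, and solve the equation. By causality
and charge conservation the data $\psi_g$ at $t=0$ satisfy $T_\la\psi_g=g$ and
$\|\psi_g\|=\|g\|$. Since $T_\la$ is a contraction, $\psi_g=T_\la^*g$.

\begin{thm}\label{tdir}
Let $F$ satisfy (\ref{ass}) with $\nu=0$, and let $J$ be causal. Then the strong
limit
\[
 \Omega=\lim_{\la\to\infty}T_\la^*:\ \Hc\to L^2(\mathbb R^3)
\]
exists and is an isometry.
\end{thm}

\begin{proof}
Let $\psi^{\mathrm{rad}}$ be a solution with data in $C_0^\infty$. We work with
the potential $a+\Ar$, for which the solution is
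$\psi=e^{-i\Theta[\Ar]}\psi^{\mathrm{rad}}$. The function
\[
 \vt=\Theta[\Ar]-\Theta_B
\]
satisfies $\D_\la\vt=z\s N$. By Lemma~\ref{lsing} it has a limit $\vt_\infty(z)$
in $L^1_{\mathrm{loc}}(H)$, and for large $\la$
\begin{equation}\label{phase}
 \|\vt-\vt_\infty\|_1\ls\la^{-1/9}\,,\qquad
 \|e^{i\vt}-e^{i\vt_\infty}\|_2\ls\la^{-1/18}\,.
\end{equation}

Let $g$ be smooth and supported inside $K$, with $\g\s z\,g=sg$, $s=\pm1$, and
$\|g\|_{C^2}\leq1$. We look for an approximate solution in the form
\[
 \Phi=\la^{-3/2}e^{-ism\la-i\Theta_B}(g+h)\,.
\]
Put $L=i\g\s\D-\g\s(a+B)-m$ and $\Dc=i\g\s\D-\frac{3i}{2\la}\g\s z$. By
(\ref{WC}), $L\Phi=\la^{-3/2}e^{-ism\la-i\Theta_B}\mathcal R$, where
\begin{equation}\label{res}
 \mathcal R=m(s\,\g\s z-1)h+\big(\Dc-\g\s(a+W-C)\big)(g+h)\,.
\end{equation}
We choose
\[
 2mh=\Dc g-\g\s(\tilde a-C)g+sYg\,,\qquad\tilde a=\frac a{\sqrt{1+|a|^2}}\,.
\]
The vector $\tilde a$ is bounded and orthogonal to $z$, with
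$|\tilde a-a|\leq|a|^2$ and $|\D\tilde a|\ls|\D a|$.

If $X\s z=0$, then $(s\,\g\s z+1)\,\g\s X\,g=0$. Applying $\g\s\DT$ to
$\g\s z\,g=sg$ we get $(\g\s z+s)\,\g\s\DT g=3g$, and therefore also
$(s\,\g\s z+1)\Dc g=0$. So $s\,\g\s z-1$ acts as $-2$ on the first two terms of
$h$. For the third term, $k\s z=1$ and $b^\perp\!\s z=0$ give
\[
 (s\,\g\s z-1)\,\g\s k\;\g\s b^\perp g
 =\big(2s-\g\s k\,(s\,\g\s z+1)\big)\g\s b^\perp g=2s\,\g\s b^\perp g\,.
\]
Altogether $m(s\,\g\s z-1)h=-\Dc g+\g\s(\tilde a+W-C)g$, and (\ref{res}) becomes
\[
 \mathcal R=\g\s(\tilde a-a)g+\Dc h-\g\s(a+W-C)h\,.
\]
Derivatives of $Y$ occur here only as $\g\s\D\,Y$. Lemma~\ref{lreg} now yields
\begin{equation}\label{hR}
 |h|\ls|\tilde a|+\la^{-5/9}\,,\qquad
 |\mathcal R|\ls|\D a|+|a|^2+\la^{-10/9}\,.
\end{equation}
In particular $|\Phi|\ls\la^{-3/2}$, and $\|h\|_2\ls\la^{-1/2}$ by
Lemma~\ref{lfree}.

Consider the pairing
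\[
 p(\la)=\la^3\int\ov\Phi\,\g\s z\,\psi\,d\mu
 =\big(e^{i\vt}e^{im\la(\g\cdot z-s)}(g+h),\,f_\la\big)\,.
\]
By (\ref{phase}),
\begin{equation}\label{pair}
 |p(\la)-(e^{i\vt_\infty}g,f_\la)|\ls\la^{-1/18}\|\psi\|\,.
\end{equation}
The functions $\Phi$ and $L\Phi$ are locally bounded, and $\psi$ is smooth with
$(L-\g\s N)\psi=0$. Hence, as distributions,
\[
 i\D_a(\ov\Phi\g^a\psi)=\ov\Phi\,\g\s N\,\psi-\ov{L\Phi}\,\psi\,.
\]
We integrate this between two hyperboloids. The first term is estimated by
Lemma~\ref{lsing}, summed over dyadic $R$. For the second we use
$\la^{3/2}\|\psi\|_2\ls\|\psi\|$ and (\ref{hR}). For almost all large $\la<\la'$
the result is
\[
 |p(\la')-p(\la)|\ls\Big(\la^{-1/18}+\int_\la^\infty\|\mathcal R\|_2\Big)\|\psi\|
 \ls\big(\la^{-1/18}+\tau(\la)\big)\|\psi\|\,.
\]
We combine this with (\ref{pair}), use the continuity of $f_\la$ in $\la$, and
take the supremum over $\|\psi\|=1$. Adding the cases $s=\pm1$ we obtain
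\begin{equation}\label{cook}
 \|(T_{\la'}^*-T_\la^*)\,e^{i\vt_\infty}g\|
 \ls\big(\la^{-1/18}+\tau(\la)\big)\|g\|_{C^2}
\end{equation}
for all smooth $g$ supported inside $K$. The vectors $e^{i\vt_\infty}g$,
$g\in C_0^\infty(H)$, are dense in $\Hc$, and the operators $T_\la^*$ are
isometric. The theorem follows.
\end{proof}

The theorem extends to finite real linear combinations of conserved causal
currents of finite charge, and so to several species with charges of either
sign. One applies the cutoff (\ref{chi}) to each current separately and adds the
resulting $B$, $N$, $W$, $C$ and $Y$.

Each $f\in\Hc$ is the norm limit of the profiles of exactly one free Dirac field
of finite charge. Its Fourier amplitude, in the conventions of
\cite[Section~4]{her95}, is $ie^{i\pi\g\cdot z/4}f$. We now let $\psi$ be the
source of the field.

\begin{col}\label{cdir}
Let $(\psi,A)$ be a smooth solution of the Maxwell--Dirac system
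\[
 (i\g\s D-m)\psi=0\,,\qquad\D_aF^{ab}=\ov\psi\g^b\psi
\]
on $t\geq0$, in the radial gauge, with $\psi(0)$ and $F(0)$ square integrable.
Then $f_\la$ converges weakly in $\Hc$ to $f=\Omega^*\psi(0)$. Moreover
\[
 \psi=\psi^{\mathrm{sc}}+\psi^{\mathrm b}\,,\qquad
 \|\psi\|^2=\|f\|^2+\|\psi^{\mathrm b}\|^2\,,
\]
where $\psi^{\mathrm{sc}}$ and $\psi^{\mathrm b}$ are orthogonal solutions of
(\ref{dirac}) with the same potential. The profile of $\psi^{\mathrm{sc}}$ tends
to $f$ in norm, and that of $\psi^{\mathrm b}$ tends weakly to zero. For every
free Dirac field $\psi^0$ with limit profile $f^0\in\Hc$,
\begin{equation}\label{lsz}
 \lim_{\la\to\infty}\int_{x^2=\la^2,\ x^0>0}\ov{\psi^0}\,\g^a\psi\,d\si_a=(f^0,f)\,.
\end{equation}
\end{col}

\begin{proof}
The Dirac current is causal and has finite charge, so Theorem~\ref{tdir}
applies. By duality $T_\la\to\Omega^*$ weakly. Put
$\psi^{\mathrm{sc}}(0)=\Omega f$ and
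$\psi^{\mathrm b}(0)=(1-\Omega\Omega^*)\psi(0)$. Then
$\Omega^*\psi^{\mathrm b}(0)=0$, and
$T_\la\Omega f-f=T_\la(\Omega-T_\la^*)f\to0$. The integral in (\ref{lsz}) equals
$(f^0_\la,f_\la)$, where $f^0_\la\to f^0$ in norm.
\end{proof}

Formula (\ref{lsz}) is the limit proposed in \cite{her95} as the definition of
the asymptotic field. The remainder $\psi^{\mathrm b}$ cannot be omitted.
Esteban, Georgiev and S\'er\'e \cite{egs} constructed nonzero stationary
solutions whose spinor is smooth and decreases exponentially in $\vec x$. Their
static electromagnetic field has finite energy. For these solutions
$f_\la(z)\to0$ at every $z\neq(1,\vec0)$, so $f=0$ and $\psi=\psi^{\mathrm b}$.

\section{Asymptotic scalar field}
\label{ssca}

We turn to the massive Maxwell--Klein--Gordon system
\begin{equation}\label{mkg}
 (D^aD_a+m^2)\phi=0\,,\qquad\D_aF^{ab}=J^b=-\mathrm{Im}\,(\ov\phi\,D^b\phi)\,.
\end{equation}
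Its current is not causal, and we use the positivity of energy instead. The
conserved energy-momentum tensor is
\[
 T_{ab}=\mathrm{Re}\,(\ov{D_a\phi}\,D_b\phi)
 -\tfrac12g_{ab}\big(\ov{D^c\phi}\,D_c\phi-m^2|\phi|^2\big)+T^{\mathrm{elm}}_{ab}\,.
\]
Let $P^a=\int T^{0a}(0,\vec x)\,d^3x$ and suppose that $P^0<\infty$. For each
future timelike $n$ the current $T^{ab}n_b$ is causal. Its flux through a
hyperplane of constant time, or through a hyperboloid, is therefore at most
$n\s P$. As $|J|\ls T^{00}$, condition (\ref{ass}) holds with $\nu=0$. In the
Appendix we show that the full field satisfies (\ref{mor}) with $\nu=0$. Hence
its one-form $\alpha$ satisfies (\ref{hardy}) with $\nu=0$.

In the radial gauge put $u(\la,z)=\la^{3/2}\phi(\la z)$, and define the profiles
\[
 f_\la^\pm=\tfrac12e^{\pm im\la}\Big(u\pm\frac im\D_\la u\Big)\,,
 \qquad\text{so that}\quad u=e^{-im\la}f_\la^++e^{im\la}f_\la^-\,.
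\]
The flux bound gives
\begin{equation}\label{ubound}
 \|u\|_2+\|\D_\la u\|_2+\la^{-1}\|(\nabla+i\alpha)u\|_2\ls1\qquad(\la\geq1)\,.
\end{equation}
The first equation in (\ref{mkg}) reads
$\D_\la^2u+m^2u=\la^{-2}\big((\nabla+i\alpha)^2+\frac34\big)u$, or
\begin{equation}\label{feq}
 \D_\la f^\pm_\la=\pm\frac{i\,e^{\pm im\la}}{2m\la^2}
 \Big((\nabla+i\alpha)^2+\frac34\Big)u\,.
\end{equation}

\begin{thm}\label{tsca}
For every smooth solution of (\ref{mkg}) on $t\geq0$ with finite energy, the
profiles $f^\pm_\la$ converge weakly in $L^2_{\mathrm{loc}}(H)$ to limits
$f^\pm$. The vector
\[
 P^{\mathrm{out}}=m^2\int z\,\big(|f^+|^2+|f^-|^2\big)\,d\mu
\]
is finite, and $P-P^{\mathrm{out}}$ lies in the closed future cone.
\end{thm}

The vector $P^{\mathrm{out}}$ is the energy-momentum of the free Klein--Gordon
field with limit profiles $f^\pm$.

\begin{proof}
The charge density $q=\la^3z\s J=-\mathrm{Im}\,(\ov u\,\D_\la u)$ satisfies
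$\|q\|_1\ls1$ for every $K$. The Laplacian of $H$ has the fundamental solution
$G=-(\coth\ell-1)/4\pi$, where $\ell$ is the geodesic distance. With
$\e=\la^{-1/9}$ let
\[
 G_\e=\big(1-\zeta(\ell/\e)\big)G\,,\qquad V=G_\e*q\,.
\]
The kernel $G_\e$ is supported in $\ell\leq2\e$, and $\delta-\Delta G_\e$ is a
smooth function of size $O(\e^{-3})$. The Minkowski inequality gives
\[
 \|V\|_2\ls\e^{1/2}\,,\qquad\|dV\|_1\ls\e\,,\qquad\|q-\Delta V\|_2\ls\e^{-3/2}\,.
\]
Put
\[
 \vt(\la)=-\int_1^\la V(\la')\,\frac{d\la'}{\la'}\,,\qquad\beta=\alpha+d\vt\,.
\]
Then $\vt$ is smooth and has a limit $\vt_\infty$, with
\begin{equation}\label{phase2}
 \|\vt-\vt_\infty\|_2\ls\la^{-1/18}\,,\qquad\|d\vt\|_1\ls1\,.
\end{equation}
We have $d\beta=d\alpha$, and the Gauss law in (\ref{geo}) gives
$\la\D_\la\dv\beta=q-\Delta V$. So $\|\dv\beta\|_2\ls\la^{1/6}$, and
(\ref{ell}) yields
\[
 \|\beta\|_{H^1(K)}\ls\|d\alpha\|_{L^2(K')}+\|\alpha\|_{L^2(K')}+\la^{1/6}\,.
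\]
By (\ref{hardy}),
\begin{equation}\label{beta}
 \int_1^\infty\la^{-2}\|\beta\|^2_{H^1(K)}\,d\la\ls1\,.
\end{equation}

Let $g$ be smooth and supported inside $K$, and let $(\cdot,\cdot)$ be the
product of $L^2(H)$. We have
$(\nabla+i\alpha)^2e^{i\vt}g=e^{i\vt}(\nabla+i\beta)^2g$. Using (\ref{feq}),
integrating by parts and applying (\ref{ubound}), we get
\[
 \Big|\frac d{d\la}(e^{i\vt}g,f_\la^\pm)\Big|\ls\Big(\frac{\|V\|_2}{\la}
 +\frac{1+\|\beta\|_{H^1(K)}+\|\beta\|_4^2}{\la^2}\Big)\|g\|_{C^2}\,.
\]
Together with (\ref{phase2}) and (\ref{beta}) this gives, for $\la'>\la$,
\begin{equation}\label{cook2}
 |(e^{i\vt_\infty}g,f^\pm_{\la'}-f^\pm_\la)|
 \ls\Big(\la^{-1/18}+\int_\la^\infty\|\beta(\si)\|_4^2\,\frac{d\si}{\si^2}\Big)\|g\|_{C^2}\,.
\end{equation}
The right side tends to zero by (\ref{beta}). The functions $e^{i\vt_\infty}g$
are dense in $L^2(K)$ and the profiles are bounded there, so the weak limits
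exist.

Now let $\la\to\infty$ through multiples of $2\pi/m$. Weakly in $L^2(K)$,
\[
 u\to f^++f^-\,,\qquad\la^{3/2}\D_\la\phi\to-im(f^+-f^-)\,,\qquad
 \la^{-1}(\nabla+i\alpha)u\to0\,.
\]
The last sequence is bounded by (\ref{ubound}), and it tends to zero as a
distribution because $\|\alpha\|_2\ls\la^{1/2}$. For future timelike $n$, the
scalar part of $\la^3T_{ab}n^az^b$ is a nonnegative quadratic form in these three
quantities, with coefficients independent of $\la$. Its value at the limit is
$m^2\,n\s z\,(|f^+|^2+|f^-|^2)$. By weak lower semicontinuity the integral of this
value over $K$ is at most $n\s P$. Since $K$ and $n$ are arbitrary, the proof is
complete.
\end{proof}

\section{Rate of convergence}
\label{srate}

In this section and the next, $f_\la$ is the profile of a solution as in
Corollary~\ref{cdir}, or one of the profiles of Theorem~\ref{tsca}. Its weak
limit is $f$.

\begin{thm}\label{trate}
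If (\ref{ass}) holds with $\nu>0$, then for every $K$
\[
 \|f_\la-f\|_{H^{-1}(K)}\ls\la^{-\kappa}\,,\qquad\kappa=\nu/1500\,.
\]
\end{thm}

We have not tried to optimize the exponent. It does not depend on the size of
the solution.

\begin{proof}
We first show that, with $\kappa_0=\nu/10$,
\begin{equation}\label{step}
 |(e^{i\vt_\infty}g,f_\la-f)|\ls\la^{-\kappa_0}\|g\|_{C^2}
\end{equation}
for smooth $g$ supported inside $K$. For the Dirac field this follows from
(\ref{cook}) and Lemma~\ref{lfree}.

For the scalar field write $\alpha=\alpha^{\mathrm f}+\alpha^{\mathrm r}$. Both
$\alpha$ and $\alpha^{\mathrm f}$ obey the second bound in (\ref{hardy}), so
$\|\alpha^{\mathrm r}\|_1\ls\la^{1/2}$. By Lemma~\ref{lret},
$\int_R^{2R}\|\alpha^{\mathrm r}\|_1d\la\ls R\ln R$. With Lemma~\ref{lfree} and
(\ref{phase2}) we obtain
\[
 \int_R^{2R}\la^{-2}\|\beta\|_1^2\,d\la\ls R^{-\nu}+R^{-1/2}\ln R\ls R^{-\nu}\,.
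\]
Since $\|\beta\|_4\leq\|\beta\|_1^{1/10}\|\beta\|_6^{9/10}$, the H\"older
inequality and (\ref{beta}) give
$\int_R^{2R}\la^{-2}\|\beta\|_4^2d\la\ls R^{-\nu/10}$. Now (\ref{step}) follows
from (\ref{cook2}).

Next we remove the phase. For every large $R$ there is $\la_R\in[R,2R]$ such that
\[
 \|d\vt(\la_R)\|_{L^1(K')}\ls R^{4/9}\,,\qquad
 \|\vt(\la_R)-\vt_\infty\|_{L^1(K')}\ls R^{-1/18}\,.
\]
In the scalar case this is contained in (\ref{phase2}). In the Dirac case we use
(\ref{phase}) and the identity $\D\vt=N-A^{\mathrm r}+W-C$. By
Lemmas~\ref{lret}, \ref{lreg} and \ref{lsing}, the mean of
$\|d\vt\|_{L^1(K')}$ over $[R,2R]$ is then $O(R^{4/9})$.

Mollify $e^{-i\vt(\la_R)}$ at the scale $R^{-1/2}$ in the coordinates $\vec z$.
The resulting function $E_R$ satisfies $|E_R|\leq1$, $\|E_R\|_{C^2}\ls R$ and
$\|E_R-e^{-i\vt_\infty}\|_1\ls R^{-1/18}$. Hence
$\|E_R-e^{-i\vt_\infty}\|_2\ls R^{-1/36}$. Applying (\ref{step}) to $E_Rg$ we find
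\[
 |(g,f_\la-f)|\ls\big(R\la^{-\kappa_0}+R^{-1/36}\big)\|g\|_{C^2}\,.
\]
Take $R=\la^{36\kappa_0/37}$. As $H^4\subset C^2$, the difference $f_\la-f$ is
$O(\la^{-\kappa_0/37})$ in $H^{-4}_{\mathrm{loc}}$. It is bounded in
$L^2_{\mathrm{loc}}$, and interpolation gives $O(\la^{-\kappa_0/148})$ in
$H^{-1}_{\mathrm{loc}}$.
\end{proof}

\begin{col}
Let (\ref{ass}) hold with $\nu>0$.
\begin{itemize}
\item[(i)] Mollify $f_\la$ at a scale $w(\la)$ with $w\to0$ and
$\la^\kappa w\to\infty$. The result tends to $f$ in the norm of every $L^2(K)$.
\item[(ii)] If $\|f_{\la_n}\|_{H^1(K')}=o(\la_n^\kappa)$ along a sequence
$\la_n\to\infty$, then $f_{\la_n}\to f$ in the norm of $L^2(K)$.
\item[(iii)] Let a sequence of solutions in the radial gauge converge to the
given one, locally uniformly with all derivatives. Suppose that the quantities
in (\ref{ass}), and in the scalar case the energies, stay bounded. Then the
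asymptotic profiles converge weakly to $f$ in $L^2_{\mathrm{loc}}(H)$. If in the
Dirac case the charges converge to $\|\psi\|^2$, then
$\limsup\|\psi_n^{\mathrm b}\|\leq\|\psi^{\mathrm b}\|$.
\end{itemize}
\end{col}

\begin{proof}
(i) The mollifier has norm $O(1/w)$ from $H^{-1}(K')$ to $L^2(K)$, and it tends
strongly to the identity on $L^2$.

(ii) As in \cite{ty}, we use the profile itself as a test function. For a real
cutoff $\chi_0$ supported inside $K'$,
\[
 \|\chi_0(f_\la-f)\|^2=(\chi_0^2f_\la,f_\la-f)-(\chi_0^2f,f_\la-f)\,.
\]
Both terms tend to zero along $\la_n$.

(iii) The constant in Theorem~\ref{trate} is uniform along the sequence, and the
profiles converge at each fixed $\la$. This gives the first statement. The second
follows from $\|\psi^{\mathrm b}\|^2=\|\psi\|^2-\|f\|^2$ and the weak lower
semicontinuity of the norm.
\end{proof}

\section{Change of the origin}
\label{scov}

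The definition of the profiles is manifestly Lorentz covariant, but it depends on
the vertex of the cone. Let $c$ be another point, with $c^0\geq0$. We assume that
the field energy is finite at $t=c^0$, which is automatic in the scalar theory
and for $c^0=0$. Let $\Psi$ stand for $\psi$ or $\phi$, and let $(\Psi,A)$ be in
the radial gauge about the origin. The field in the radial gauge about $c$ is
$e^{i\Lambda}\Psi$, where
\[
 \Lambda(c+\la z)=\int_0^\la z\s A(c+\si z)\,d\si\,.
\]
Denote by $f_c^\pm$ its limit profiles on the hyperboloids centred at $c$. For
the Dirac field the signs refer to the components $\frac12(1\pm\g\s z)f$.

\begin{pr}
The limit $\Lambda_c(z)=\lim_{\la\to\infty}\Lambda(c+\la z)$ exists for almost
every $z$, and
\[
 f_c^\pm(z)=e^{i\Lambda_c(z)}\,e^{\mp im\,c\cdot z}f^\pm(z)\,.
\]
\end{pr}

\begin{proof}
The gauge condition gives $z\s A(c+\si z)=-\si^{-1}c\s A(c+\si z)$. By
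Lemmas~\ref{lfree} and \ref{lret}, $\int_{\Gamma_R}|A|\,d^4x\ls R^{7/2}$. For
large $R$ the set $c+\Gamma_R$ is covered by three such regions built on $K'$.
Therefore
\[
 \int_R^{2R}\!\!\int_K|z\s A(c+\si z)|\,d\mu\,d\si=O(R^{-1/2})\,,
\]
and $\Lambda_c$ exists almost everywhere.

Put $U_R(x)=(R\la)^{3/2}e^{\pm imR\la}\Psi(Rx)$ for $x=\la z$. Then
$U_R=f^\pm_{R\la}+e^{\pm2imR\la}f^\mp_{R\la}$. By the Riemann--Lebesgue lemma,
$U_R$ tends to $f^\pm(z)$ weakly in $L^2_{\mathrm{loc}}$ of the open cone. The
function $U^c_R$ formed in the same way with the vertex $c$ tends weakly to
$f_c^\pm(z)$. Since $\sqrt{(c+Rx)^2}=R\la+c\s z+O(1/R)$, we have
\[
 U_R^c(x)=e^{i\Lambda(c+Rx)}\big(e^{\mp im\,c\cdot z}+O(1/R)\big)\,U_R(x+c/R)
\]
on compact sets. The prefactor is bounded and converges almost everywhere, so we
may pass to the weak limit.
\end{proof}

The factor $e^{\mp im\,c\cdot z}$ is the translation law of a free field. By the
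Stokes theorem, $\Lambda_c(z)$ is the limit of the flux of $F$ through the
triangle with vertices $0$, $c$ and $c+\la z$. In particular, the outgoing
velocity distributions of both frequency components depend neither on the gauge
nor on the origin.

\section{Conclusions}

\begin{itemize}
\item[(i)] The radial gauge and the hyperboloidal limit define an asymptotic
Dirac field for every global smooth solution of the Maxwell--Dirac system with
finite charge and finite initial field energy. The only a priori information used
about the source is that it is a conserved causal current.
\item[(ii)] The same construction applies to every smooth finite energy solution
of massive scalar electrodynamics.
\item[(iii)] Under translations the asymptotic fields transform as free fields,
up to a flux phase. If the initial electromagnetic field is slightly localized,
they are local norm limits of the profiles averaged over shrinking sets of
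velocities, and they depend continuously on the solution in the weak topology.
\item[(iv)] The structure of the remainder is left open. In the spinor theory it
contains the solitary waves. We do not know whether it vanishes for all large
localized solutions of the scalar theory.
\end{itemize}

\appendix
\section{A spacetime estimate for the scalar theory}

We prove (\ref{mor}) with $\nu=0$ for finite energy solutions of (\ref{mkg}). The
multiplier is the one used in \cite{nak99} for the nonlinear Klein--Gordon
equation. Let $w=(t^2+|\vec x|^2)^{1/2}$. In the fixed frame
\[
 w_{ab}\equiv\D_a\D_bw=\frac{\delta_{ab}-\D_aw\,\D_bw}{w}
\]
is a nonnegative matrix. Put
\[
 M^a=T^{ab}\D_bw+\tfrac14\big(\Box w\;\D^a|\phi|^2-|\phi|^2\,\D^a\Box w\big)\,.
\]
The field equation gives
$\Box|\phi|^2=2(\ov{D^c\phi}\,D_c\phi-m^2|\phi|^2)$, and so
\[
 \D_aM^a=w_{ab}\,\mathrm{Re}\,(\ov{D^a\phi}\,D^b\phi)
 +w_{ab}\,T_{\mathrm{elm}}^{ab}-\tfrac14|\phi|^2\,\Box^2w\,.
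\]
The first term is nonnegative. The last is $O(t^{-3}T^{00})$, hence integrable
over $t\geq1$.

Let $e=T_{\mathrm{elm}}^{00}$. The electromagnetic tensor is traceless, so
$\delta_{ab}T_{\mathrm{elm}}^{ab}=2e$. Its components along the time axis and any
unit space direction are bounded by $e$. Therefore
\[
 w_{ab}\,T_{\mathrm{elm}}^{ab}\geq\frac ew\Big(2-\frac{(t+|\vec x|)^2}{w^2}\Big)
 =\frac{(t-|\vec x|)^2}{w^3}\,e\,.
\]
For $t\geq1$ we have $|M|\ls T^{00}$. We integrate $\D_aM^a$ over
$1\leq t\leq t_1$ with a spatial cutoff, which can then be removed because the
energy is finite. Letting $t_1\to\infty$ we obtain
\[
 \int_{t\geq1}\frac{(t-|\vec x|)^2}{w^3}\,|F|^2\,d^4x\ls P^0\,.
\]
For $z\in K$ the weight is comparable to $\la^{-1}$, which gives (\ref{mor}).

\end{document}
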